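\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\seg}{\mathtt{segment}}
\newcommand{\off}{\mathtt{offset}}
\newcommand{\tin}{\mathtt{in}}
\newcommand{\tout}{\mathtt{out}}
\newcommand{\row}{\mathtt{row}}
\newcommand{\col}{\mathtt{col}}

\title{Tight Bounds for Exact Circular Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chromatic number of an $n$-vertex graph has been known since 1976 to be computable in time $2^{O(n)}$. For its refinement, the circular chromatic number, the known algorithms take $2^{O(n\log n)}$ time, and it was not known whether $2^{O(n)}$ is possible.

We compute the circular chromatic number in $2^{O(n\log\log n)}$ time and polynomial space, and prove that $2^{o(n\log\log n)}$ time is impossible under the Exponential Time Hypothesis. We also determine which classes of circular cliques admit single-exponential homomorphism algorithms, and show that {\sc Antibandwidth} has the same tight time bound. The proofs build on the segments and the color order that Cygan and Pilipczuk introduced for {\sc Bandwidth}.
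\end{abstract}

\section{Introduction}

This paper is about the exact complexity of circular coloring. Let $G=(V,E)$ be an undirected graph with $n$ vertices and at least one edge, and let $p\ge 2q$ be positive integers. A {\em $(p,q)$-coloring} is a function $c:V\to\{0,\ldots,p-1\}$ with $q\le |c(u)-c(v)|\le p-q$ for every edge $uv$. Equivalently, it is a homomorphism to the {\em circular clique} $K_{p/q}$, whose vertices are the residues modulo $p$, adjacent when their cyclic distance is at least $q$. The {\em circular chromatic number} $\chi_c(G)$ is the least ratio $p/q$ for which such a coloring exists. We use two standard facts \cite{vince,bondyhell,zhu}: the minimum is attained with $p\le n$, and a $(p,q)$-coloring exists iff $\chi_c(G)\le p/q$. We also consider {\sc Antibandwidth} \cite{leung}, which asks, given $G$ and $q$, for a bijection $\pi:V\to\{0,\ldots,n-1\}$ with $|\pi(u)-\pi(v)|\ge q$ for every edge $uv$. We call such a bijection a {\em $q$-separated ordering}.

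The chromatic number equals $\lceil\chi_c(G)\rceil$ and can be computed in single-exponential time \cite{lawler}, in fact in time $O^*(2^n)$ \cite{bhk}.\footnote{The $O^*$ notation hides polynomial factors. Logarithms are binary unless a base is shown, and $[m]=\{1,\ldots,m\}$.} Computing $\chi_c$ remains NP-hard when the chromatic number is given \cite{hatami}. Rz\k{a}\.zewski \cite{rzazewski} finds $(p,q)$-colorings in time $O^*((2q)^n)$. Guessing a proper coloring and solving difference constraints takes time $O^*(\lceil p/q\rceil^n)$, and faster algorithms exist for odd cycle targets \cite{fhk,carbonnel}. We know of no earlier $2^{o(n\log n)}$ algorithm for $\chi_c$ or for {\sc Antibandwidth}, and of no lower bound beyond $2^{\Omega(n)}$.

Under the Exponential Time Hypothesis (ETH) \cite{ipz}, single-exponential algorithms have been ruled out for {\sc Channel Assignment} \cite{socala}, for general graph homomorphism \cite{embedding}, and for homomorphisms to Kneser graphs \cite{multicoloring}. They do exist for targets of bounded cliquewidth \cite{wahlstrom} and for targets excluding a topological minor \cite{carbonnel}. Cygan et al.\ \cite{embedding} asked which classes of targets admit them. The results above do not decide this for circular cliques.

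We show that $\chi_c$ and {\sc Antibandwidth} can be solved in time $2^{O(n)}(\log n)^n$, and that under ETH neither can be solved in time $O((\log n)^{\delta n})$, for some constant $\delta>0$. The lower bound comes from a polynomial-time reduction that shrinks a bounded-degree instance of {\sc 3-Coloring} with $\nu$ vertices to $O(\nu/\log\log\nu)$ vertices. For fixed coprime $p$ and $q$ the relevant quantity is
$$\mu=\min\{p/q,\ \log(2q)\}.$$
We find $(p,q)$-colorings in time $2^{O(n)}\mu^n$, and rule out time $O(\mu^{\delta n})$ whenever $\mu$ exceeds an absolute constant. This answers the question of Cygan et al.\ for circular cliques. We do not determine the best value of $\delta$.

Our starting point is the observation behind the {\sc Bandwidth} algorithm of Cygan and Pilipczuk \cite{cp}: once positions are cut into segments, an edge between consecutive segments just compares the offsets of its endpoints. In Section \ref{s:alg} we use it to design the algorithms. In Section \ref{s:red} we use it in the opposite direction, to carry information along paths that cross many segments. Section \ref{s:analysis} derives the bounds.

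\section{The algorithm}\label{s:alg}

As in the {\sc Bandwidth} algorithms \cite{feige,cp}, we first decide the segment of each vertex and only then its exact position. There, a spanning tree limits the number of segment assignments. Here an edge does not keep its endpoints close, so we cut the instance at segments that hold few vertices. Related cuts appear in \cite{fhk,fgk}.

\begin{definition}
A {\em position} is a nonnegative integer. For a position $x$ let $\seg(x)=\lfloor x/q\rfloor$ and $\off(x)=x \bmod q$. The $i$-th {\em segment} is $\Theta_i=\{iq,\ldots,iq+q-1\}$. The {\em offset order} is the lexicographic order of positions by $(\off(x),\seg(x))$.
\end{definition}

In \cite{cp} offsets are called colors, and the offset order is called the color order. The next lemma is their key observation with the inequality reversed.

\begin{lemma}\label{l:key}
Two positions in one segment are at distance less than $q$. Two positions whose segment numbers differ by at least $2$ are at distance at least $q$. If $\seg(y)=\seg(x)+1$, then $y-x\ge q$ iff $\off(x)\le\off(y)$, that is, iff $x$ precedes $y$ in the offset order.
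\end{lemma}

\begin{proof}
We have $y-x=q(\seg(y)-\seg(x))+\off(y)-\off(x)$, and two offsets differ by less than $q$.
\end{proof}

\subsection{First phase: generating segment assignments}

Assume $2q\le p\le n$ and put $\lambda=\lceil\log(2q)\rceil$.

\begin{definition}
A {\em task} is a set $U\subseteq V$ with a possibly empty interval $I(v)\subseteq\{0,\ldots,p-1\}$ for each $v\in U$. A {\em solution} is a $(p,q)$-coloring $c$ of $G[U]$ with $c(v)\in I(v)$ for all $v\in U$. A task is {\em basic} if each interval lies within one segment, and {\em linear} if all intervals avoid $\Theta_0$.
\end{definition}

In a linear task the condition $|c(u)-c(v)|\le p-q$ holds automatically.

\begin{definition}
A {\em split} of a linear task with $m=|U|\ge1$ consists of:
\begin{enumerate}
\item integers $0\le a\le b\le p$ with $b-a\le\lambda$;
\item a partition $U=A\cup X\cup M\cup B$ with $|A|,|B|\le m/2$ and $|X|\le 2m/\lambda$;
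\item a solution $c$ of the task restricted to $X$, with values in $\Theta_a\cup\Theta_b$;
\item a function $s:M\to\{a+1,\ldots,b-1\}$.
\end{enumerate}
The split defines tasks on $A$, $M$ and $B$. In them a vertex $v$ keeps those $y\in I(v)$ for which, respectively, $\seg(y)<a$, $\seg(y)=s(v)$ or $\seg(y)>b$, and for which $|y-c(x)|\ge q$ for every neighbor $x\in X$ of $v$.
\end{definition}

Each $c(x)$ lies on one side of all the positions considered for $v$, so the kept positions form an interval. The tasks on $A$ and $B$ are linear, and the task on $M$ is basic.

\begin{lemma}\label{l:split}
A nonempty linear task has a solution iff it has a split whose three tasks all have solutions.
\end{lemma}

\begin{proof}
Combine three such solutions with $c$. Edges meeting $X$ are satisfied by construction. The endpoints of an edge between two of the sets $A$, $M$, $B$ have segment numbers differing by at least $2$, so Lemma \ref{l:key} applies.

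Conversely, take a solution and call a segment {\em light} if it holds at most $m/\lambda$ vertices. Fewer than $\lambda$ segments are not light, and $\Theta_0$ and $\Theta_p$ hold no vertices. Sort the vertices by position and let $\Theta_j$ hold the $\lceil m/2\rceil$-th one. Choose the largest $a\le j$ and the smallest $b\ge j$ such that $\Theta_a$ and $\Theta_b$ are light. Then $b-a\le\lambda$. Let $X$ be the set of vertices in these segments, and let $A$, $M$, $B$ be the sets of vertices before, between and after them. The choice of $j$ gives $|A|,|B|\le m/2$. The solution supplies $c$, $s$ and solutions of the three tasks.
\end{proof}

The first phase proceeds as follows.
\begin{enumerate}
\item If $p/q<\lambda$, try all $\lceil p/q\rceil^n$ assignments of vertices to segments. Pass each resulting basic task to the second phase, and skip the remaining steps.\label{st:few}
\item Otherwise, try every independent set $X_0$ of size at most $n/\lambda$ and every function $c:X_0\to\Theta_0$. Form the linear task on $V\setminus X_0$ in which $I(v)$ consists of the $y\in\{q,\ldots,p-1\}$ with $q\le y-c(x)\le p-q$ for all neighbors $x\in X_0$ of $v$.\label{st:cut}
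\item Solve a nonempty linear task by trying all its splits. Pass the task on $M$ to the second phase, and solve the tasks on $A$ and $B$ recursively, one after the other.
\end{enumerate}

In Step \ref{st:cut} the segments $\Theta_0,\ldots,\Theta_{\lambda-1}$ lie within $\{0,\ldots,p-1\}$. In any $(p,q)$-coloring one of them holds at most $n/\lambda$ vertices, and a rotation of the colors moves it to $\Theta_0$. Together with Lemma \ref{l:split}, this shows that one of the attempts succeeds iff $G$ has a $(p,q)$-coloring.

\subsection{Second phase: finding the offsets}

What remains is a system of difference constraints, which we solve in the standard way.

\begin{lemma}\label{l:basic}
A basic task can be solved in polynomial time.
\end{lemma}

\begin{proof}
Reject if an interval is empty or if two adjacent vertices have their intervals in the same segment. Otherwise consider an edge $uv$, with $u$ in the lower segment. It requires $c(v)\ge c(u)+q$ and $c(u)\ge c(v)-(p-q)$. Start with $c(v)=\min I(v)$ for all $v$. While some inequality fails, raise its left side to its right side. Every solution stays pointwise at least $c$, so we may reject as soon as a value leaves its interval. After at most $nq$ raises we have either rejected or found a solution.
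\end{proof}

\subsection{The variant for {\sc Antibandwidth}}\label{s:anti}

In an ordering each position is used exactly once, so we replace the second phase by the search over states from \cite{cp}. Fix an assignment $s$ of segment numbers to vertices in which adjacent vertices get different numbers.

\begin{definition}
A {\em state} is a subset $S\subseteq V$. For $v\notin S$, the state $S\cup\{v\}$ {\em extends} $S$ if the $(|S|+1)$-st of the positions $0,\ldots,n-1$ in the offset order lies in $\Theta_{s(v)}$, and $S$ contains every neighbor $u$ of $v$ with $s(u)=s(v)-1$.
\end{definition}

\begin{lemma}\label{l:states}
There is a $q$-separated ordering that agrees with $s$ iff $V$ can be reached from $\emptyset$ by extensions.
\end{lemma}

\begin{proof}
List the vertices in the offset order of their positions. By Lemma \ref{l:key}, an ordering that agrees with $s$ is $q$-separated iff $u$ is listed before $v$ for every edge $uv$ with $s(u)=s(v)-1$. Such lists are exactly the sequences of extensions from $\emptyset$ to $V$.
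\end{proof}

If $q>n/\log n$, we try every $s$ and search its states. Otherwise we fill the positions from left to right by dynamic programming, remembering the set of used vertices and the sequence of the last $q-1$ of them. Jain et al.\ \cite{jain} also treat small and large $q$ separately for {\sc Digraph Bandwidth}.

\section{The reduction}\label{s:red}

Let $H$ be a graph with $\nu$ vertices and maximum degree at most $4$, and let $\ell\ge1$ be an integer. We encode the $3$-colorings of $H$ so that each new vertex carries about $\ell$ bits through its choice of segment. The obstacle is that vertices in distant segments do not constrain each other. We therefore write a coloring into a sequence of permutations, and read it back in a different grouping by undoing them. Offsets remember which element went where. Storing assignments in permutations is a known device in lower bounds \cite{lms,socala,embedding}.

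The reduction has three phases: it passes to a routing problem, then to a problem with lists of positions, and finally removes the lists. Put
$$Q=3^\ell,\quad g=\binom Q2,\quad d=Q^2,\quad h=\binom d2,\quad R=h^2/2,\quad T=d^R,\quad k=3d^4+4.$$
Note that $h$ is even, $g\ge d/3$ and $2h\le d^2\le 3h$. The following lemma stores a word in a permutation so that each symbol can be read from a single value.

\begin{lemma}\label{l:code}
Let $m\ge3$ be a power of $3$ and let $N=\binom m2$. In time polynomial in $m$ one can construct maps $\varphi_1,\ldots,\varphi_N:[m^2]\to[m]$ with the following property. For every word $\sigma\in[m]^N$ there is a permutation $\pi$ of $[m^2]$ with $\varphi_i(\pi(i))=\sigma_i$ for all $i\in[N]$.
\end{lemma}

\begin{proof}
Identify $[m]$ with the field $\mathbb F_m$ and $[m^2]$ with the plane $\mathbb F_m^2$. Give each index $i$ a slope $\alpha_i\in\mathbb F_m$, using every slope $(m-1)/2$ times, and let $\varphi_i(x,y)=y-\alpha_ix$. Then $\varphi_i^{-1}(\sigma_i)$ is a line of slope $\alpha_i$. A set of indices with exactly $j$ different slopes has at most $j(m-1)/2$ elements. Since $j\le m$, its lines cover at least $jm-\binom j2\ge j(m+1)/2$ points. By Hall's theorem the $N$ lines have distinct representatives $\pi(1),\ldots,\pi(N)$. Extend $\pi$ arbitrarily to a permutation.
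\end{proof}

From now on $\varphi_1,\ldots,\varphi_g:[d]\to[Q]$ are the maps for $m=Q$, and $\psi_1,\ldots,\psi_h:[d^2]\to[d]$ are the maps for $m=d$.

\subsection{First phase: storing a coloring in permutations}

Partition $V(H)$ into sets $V_1,\ldots,V_R$ of size at most $\lceil\nu/R\rceil$. Partition $E(H)$ into sets $E_1,\ldots,E_R$ as follows: for all $i\le i'$, spread the edges joining $V_i$ and $V_{i'}$ over the $R$ sets as evenly as possible. An {\em end} is a pair $(v,e)$ with $v\in e\in E(H)$. It has {\em type} $(i,j)$ if $v\in V_i$ and $e\in E_j$.

\begin{lemma}\label{l:load}
There are at most $\Lambda=4\nu/R^2+2R$ ends of each type.
\end{lemma}

\begin{proof}
If $x$ edges join $V_i$ and $V_{i'}$, then at most $x/R+1$ of them lie in $E_j$. Each gives one end of type $(i,j)$, or two if $i'=i$. Summing over $i'$ gives at most $\frac1R\sum_{v\in V_i}\deg v+R+1\le \frac4R(\frac\nu R+1)+R+1\le\Lambda$.
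\end{proof}

\begin{definition}
Let $W=\lceil 3\Lambda/(\ell T)\rceil$. The set of {\em nodes} is $Z=\{2,\ldots,2R\}\times[W]\times[d]^R$. The {\em coordinates} of a node $(s,y,\xi)$ are $\xi_1,\ldots,\xi_R$. The $T$ nodes with given $s$ and $y$ form a {\em board} with {\em label} $s$.

There are $2R$ {\em rounds}. For all $i,j\in[R]$, coordinate $i$ is {\em active} on the boards with label $i+j$ in rounds $i$ and $R+j$. A {\em wire} of round $r$ is a pair $(z,a)\in Z\times[d]$. Its {\em tail} is $z$. Its {\em head} $w_r(z,a)$ is $z$ with the active coordinate replaced by $a$, or $z$ itself if no coordinate is active on its board.
\end{definition}

A board has at most one active coordinate in each round. Each board is a switching network in the style of Bene\v{s} \cite{benes}, and will serve as a stack. Grouping the pairs $(i,j)$ by their sum is the familiar way to divide a complete bipartite graph into nested matchings.

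A {\em place} of type $(i,j)$ is a pair $(z,t)$, where $t\in[\ell]$ and $z$ is a node on a board with label $i+j$ whose $i$-th coordinate is at most $g$. There are $WT\ell g/d\ge\Lambda$ such places. By Lemma \ref{l:load} we can give every end its own place of its type.

Identify $[Q]$ with $\{0,1,2\}^\ell$. Consider an end of type $(i,j)$ with place $(z,t)$. Let $\xi_i$ be the $i$-th coordinate of $z$, and let $z'$ be $z$ with this coordinate replaced by $a\in[d]$. We say that the wire of round $i$ from $z$ to $z'$ and the wire of round $R+j$ from $z'$ to $z$ both {\em paint} this end with the $t$-th digit of $\varphi_{\xi_i}(a)$.

\begin{definition}\label{d:selection}
Two wires of round $r$, possibly equal, {\em conflict} if one of the following holds:
\begin{enumerate}
\item they have different tails and the same head;\label{c:perm}
\item $r\le R$, and they paint ends $(v,e)$ and $(v,e')$ with different colors;\label{c:vertex}
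\item $r>R$, and they paint the two ends of an edge with the same color.\label{c:edge}
\end{enumerate}
A {\em selection} chooses in each round one wire for each tail, with no conflict among the chosen wires. By Point \ref{c:perm}, the chosen wires of round $r$ define a permutation $f_r$ of $Z$, which preserves each board. The selection is {\em closed} if $f_{2R}\circ\cdots\circ f_1$ is the identity.
\end{definition}

\begin{lemma}\label{l:stack}
A selection is closed iff for all $i,j\in[R]$ we have $f_{R+j}=f_i^{-1}$ on the boards with label $i+j$.
\end{lemma}

\begin{proof}
Fix a board with label $s$. The numbers $i$ with $i\in[R]$ and $s-i\in[R]$ form an interval $\{i_1,\ldots,i_2\}$. Let $\pi_i$ and $\rho_i$ be the restrictions of $f_i$ and $f_{R+s-i}$ to the board. Both change only coordinate $i$. All other rounds fix the board pointwise, so on it the whole product equals
$$\rho_{i_1}\circ\cdots\circ\rho_{i_2}\circ\pi_{i_2}\circ\cdots\circ\pi_{i_1}.$$
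This is the identity if $\rho_i=\pi_i^{-1}$ for all $i$. Conversely, suppose it is the identity, and write it as $\rho_{i_1}\circ\Psi\circ\pi_{i_1}$. No factor of $\Psi$ changes coordinate $i_1$, while $\Psi=\rho_{i_1}^{-1}\circ\pi_{i_1}^{-1}$ changes no other coordinate. So $\Psi$ is the identity and $\rho_{i_1}=\pi_{i_1}^{-1}$. Now repeat the argument with $\Psi$.
\end{proof}

\begin{lemma}\label{l:routing}
The graph $H$ is $3$-colorable iff a closed selection exists.
\end{lemma}

\begin{proof}
Take a closed selection. An end of type $(i,j)$ with place $(z,t)$ is painted by the chosen wire of round $i$ with tail $z$. By Lemma \ref{l:stack} the reverse wire is chosen in round $R+j$, and it paints the end with the same color. All ends at a vertex of $V_i$ are painted in round $i$, so they agree by Point \ref{c:vertex} of Definition \ref{d:selection}. Both ends of an edge of $E_j$ are painted in round $R+j$, so they differ by Point \ref{c:edge}. This gives a proper $3$-coloring, with isolated vertices colored arbitrarily.

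Now take a proper $3$-coloring. Fix $i,j\in[R]$, and fix $d$ nodes $z_1,\ldots,z_d$ on a board with label $i+j$ that differ only in coordinate $i$, which equals $x$ in $z_x$. Choose $\sigma\in[Q]^g$ so that the $t$-th digit of $\sigma_x$ is the color of $v$ whenever an end $(v,e)$ of type $(i,j)$ has place $(z_x,t)$. Let $\pi$ be the permutation that Lemma \ref{l:code} gives for $\sigma$. For every $x\in[d]$, choose the wire from $z_x$ to $z_{\pi(x)}$ in round $i$ and its reverse in round $R+j$. Do this for all such $i$, $j$ and sets of nodes. Where no coordinate is active, choose the wires $(z,1)$.

The chosen wires of each round form a permutation, and they paint each end $(v,e)$ only with the color of $v$. So there are no conflicts, and the selection is closed by Lemma \ref{l:stack}.
\end{proof}

\subsection{Second phase: carrying permutations by offsets}

Fix an integer $q\ge T$ and a function $\tau:Z\to\{0,\ldots,q-1\}$ that is injective on each board. We build a graph $G_0$ with lists $L(v)\subseteq\{0,\ldots,kq-1\}$. A {\em list solution} is a function $c$ with $c(v)\in L(v)$ for all $v$ and $|c(u)-c(v)|\ge q$ for all edges $uv$.

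One vertex for each wire would be too many. Instead, a vertex will stand for a different wire in each segment it can visit. These vertices are shared along the rows and columns of a grid, so that an edge between a row and a column matters in only one round.

\begin{definition}
A {\em station} is a pair $(\alpha,\beta)\in[d^2]\times[d^2]$. Number the stations $1,\ldots,d^4$ so that the $h^2=2R$ stations in $[h]\times[h]$ come first, and identify these with the rounds. The {\em center} of station number $r$ is the segment $\Theta_{3r}$.
\end{definition}

For each node $z$, the graph $G_0$ has the following vertices.
\begin{enumerate}
\item For each round $r$, two {\em terminals}: $\tin_r(z)$ with list $\Theta_{3r-1}$ and $\tout_r(z)$ with list $\Theta_{3r+1}$. The lists of $\tin_1(z)$ and $\tout_{2R}(z)$ are then restricted to the one position with offset $\tau(z)$.
\item For each $\alpha\in[h]$, a {\em pool} of vertices $\row(z,\alpha,u)$, $u\in[d^2]$. The list of each is the union of the centers of the stations $(\alpha,\beta)$, $\beta\in[d^2]$.
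\item For each $\beta\in[h]$, a {\em pool} of vertices $\col(z,\beta,u)$, $u\in[d^2]$. The list of each is the union of the centers of the stations $(\alpha,\beta)$, $\alpha\in[d^2]$.
\end{enumerate}

In round $(\alpha,\beta)$, the vertex $\row(z,\alpha,u)$ {\em represents} the wire $(z,\psi_\beta(u))$, and $\col(z,\beta,u)$ represents the wire $(z,\psi_\alpha(u))$. The edges are as follows.
\begin{enumerate}
\item[A.] Each pool is a clique.
\item[B.] For $r<2R$ and $z\in Z$, the terminal $\tout_r(z)$ is adjacent to $\tin_{r+1}(z)$.
\item[C.] A row vertex that represents $(z,a)$ in round $r$ is adjacent to $\tin_r(z)$ and to $\tout_r(w_r(z,a))$.
\item[D.] The vertices $\row(z,\alpha,u)$ and $\col(z',\beta,u')$ are adjacent if the wires they represent in round $(\alpha,\beta)$ conflict, or are different wires with the same tail.
\end{enumerate}

\begin{lemma}\label{l:sound}
If a list solution exists, then a closed selection exists.
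\end{lemma}

\begin{proof}
A pool is a clique of $d^2$ vertices confined to $d^2$ segments. By Lemma \ref{l:key} it has exactly one vertex in each of them. So for each round $r$ and each node $z$, the center $\Theta_{3r}$ holds one row vertex and one column vertex of $z$. Vertices in $\Theta_{3r}$ are pairwise nonadjacent. By the edges of kind D, the two vertices of $z$ represent the same wire, and there is no conflict among the represented wires. These wires form a selection.

The terminal $\tin_r(z)$, the row vertex of $z$ in $\Theta_{3r}$, the terminal $\tout_r(f_r(z))$ and, if $r<2R$, the terminal $\tin_{r+1}(f_r(z))$ form a path through consecutive segments. By Lemma \ref{l:key}, offsets do not decrease along it. Let $f=f_{2R}\circ\cdots\circ f_1$. Joining these paths from $\tin_1(z)$ to $\tout_{2R}(f(z))$ gives $\tau(z)\le\tau(f(z))$ for every $z$. Since $f$ is a permutation, both sides have the same sum over $Z$, so equality holds for every $z$. Finally, $f$ preserves boards and $\tau$ is injective on each board, so $f$ is the identity.
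\end{proof}

\begin{lemma}\label{l:complete}
If a closed selection exists, then a list solution exists. If moreover $\tau$ is injective on $Z$ and its values are less than $q/2$, then an injective list solution exists.
\end{lemma}

\begin{proof}
We first choose segments. For $z\in Z$ and $\alpha\in[h]$, define $\sigma\in[d]^h$ so that $(z,\sigma_\beta)$ is the chosen wire of round $(\alpha,\beta)$. Lemma \ref{l:code} gives a permutation $\pi$ of $[d^2]$ with $\psi_\beta(\pi(\beta))=\sigma_\beta$ for $\beta\in[h]$. For each $\beta\in[d^2]$, put $\row(z,\alpha,\pi(\beta))$ in the center of station $(\alpha,\beta)$. Treat the column pools symmetrically. Now every vertex in the center of a round represents a chosen wire of that round.

Next we choose offsets. Let $\tau_0=\tau$ and $\tau_r=\tau_{r-1}\circ f_r^{-1}$. The selection is closed, so $\tau_{2R}=\tau$. For each round $r$, give the offset $\tau_{r-1}(z)$ to $\tin_r(z)$ and to the row vertex of $z$ in $\Theta_{3r}$, and give the offset $\tau_r(z)$ to $\tout_r(z)$. The remaining row vertices of $z$ get the offset $\tau(z)$. All column vertices of $z$ get the offset $q-1-\tau(z)$. This respects the lists.

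We check the edges using Lemma \ref{l:key}. An edge of kind A joins different centers. An edge of kind B joins equal offsets in consecutive segments. Consider an edge of kind C created for round $r$. If its row vertex is outside $\Theta_{3r}$, the segment numbers of its endpoints differ by at least $2$. Otherwise the row vertex represents a chosen wire, and the offsets are equal because $\tau_r(f_r(z))=\tau_{r-1}(z)$. The endpoints of an edge of kind D can share only the center of round $(\alpha,\beta)$. There they would both represent chosen wires and hence be nonadjacent. So they lie in different centers.

For each $z$, a segment holds either at most one terminal of $z$, or at most one row vertex and one column vertex of $z$. Under the additional assumption each $\tau_r$ is injective with values below $q/2$, while column vertices have offsets at least $q/2$. Hence all positions are distinct.
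\end{proof}

\subsection{Third phase: removing the lists}

The segments in use are $\Theta_2,\ldots,\Theta_{k-3}$, and the numbers of two centers differ by at least $3$. So each list $L(v)$ has the following property.
\begin{itemize}
\item[$(*)$] It avoids $\Theta_0$, $\Theta_1$, $\Theta_{k-2}$ and $\Theta_{k-1}$. Every position in $\{0,\ldots,kq-1\}\setminus L(v)$ belongs to a run of $2q$ consecutive positions in this set.
\end{itemize}
As is usual \cite{embedding,multicoloring}, we enforce the lists by attaching a rigid {\em frame}.

For circular coloring, let $p\ge kq$ be coprime to $q$. The graph $G_1$ consists of $G_0$ and a copy of $K_{p/q}$ with vertices $F_0,\ldots,F_{p-1}$. We join $v\in V(G_0)$ to $F_x$ iff $x$ is at cyclic distance at least $q$ from every position in $L(v)$. The rigidity of this frame is well known (see \cite{bondyhell,zhu}), and we include an argument for completeness.

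\begin{lemma}\label{l:circle}
The graph $G_1$ has a $(p,q)$-coloring iff $H$ is $3$-colorable.
\end{lemma}

\begin{proof}
By Lemmas \ref{l:routing}, \ref{l:sound} and \ref{l:complete}, $H$ is $3$-colorable iff a list solution exists. A list solution avoids $\Theta_0$, so it is a $(p,q)$-coloring of $G_0$. Setting $c(F_x)=x$ extends it to $G_1$.

Conversely, let $c$ be a $(p,q)$-coloring of $G_1$. Take indices modulo $p$. An independent set of the frame has at most $q$ vertices: if it contains $F_x$, its other vertices lie in the $q-1$ adjacent pairs $\{F_{x+j},F_{x+j-q}\}$, $j\in[q-1]$. Let $n_y$ be the number of frame vertices with color $y$. Then $n_y+\cdots+n_{y+q-1}\le q$ for every $y$. These $p$ sums add up to $pq$, so they all equal $q$. Hence $n_y=n_{y+q}$, and coprimality gives $n_y=1$ for all $y$.

Thus $x\mapsto c(F_x)$ is a bijective homomorphism of $K_{p/q}$ to itself, and so an automorphism. Count each vertex among its own non-neighbors. Since $q\ge2$ and $p\ge4q$, two vertices of $K_{p/q}$ are consecutive iff they have exactly $2q-2$ common non-neighbors. So the automorphism is a rotation or a reflection, and we may assume that $c(F_x)=x$.

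Suppose $c(v)\notin L(v)$. By $(*)$, the position $c(v)$ lies in a run of $2q-1$ positions of $\{0,\ldots,p-1\}$ that avoids $L(v)$. Let $x$ be the middle of this run. Then $F_x$ is adjacent to $v$ but $|c(v)-x|<q$, a contradiction. So $c$ restricts to a list solution.
\end{proof}

For {\sc Antibandwidth}, take $q=2|Z|$ and let $\tau$ be a bijection onto $\{0,\ldots,|Z|-1\}$. The number of vertices of $G_0$ is
\begin{equation}\label{e:size}
4R|Z|+2hd^2|Z|\le 16R|Z|,
\end{equation}
which is less than $(k-4)q$ because $d^4\ge 8R$. Add isolated vertices with list $\Theta_2\cup\cdots\cup\Theta_{k-3}$ until there are exactly $(k-4)q$ vertices. These lists also satisfy $(*)$.

Put $b=2q$ and $n=kb$. The graph $G_2$ consists of this padded graph and a frame vertex $F_x$ for each $x\in\{0,\ldots,n-1\}$ that is even, less than $2b$, or at least $n-2b$. It has exactly $n$ vertices. We join $F_x$ to $F_y$ iff $|x-y|\ge b$. We join any other vertex $v$ to $F_x$ iff $|x-(2y+1)|\ge b$ for all $y\in L(v)$.

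\begin{lemma}\label{l:line}
The graph $G_2$ has a $b$-separated ordering iff $H$ is $3$-colorable.
\end{lemma}

\begin{proof}
If $H$ is $3$-colorable, Lemmas \ref{l:routing} and \ref{l:complete} give an injective list solution $c$. Extend it injectively to the added vertices. Placing each $F_x$ at $x$ and each other vertex $v$ at $2c(v)+1$ gives a $b$-separated ordering.

Conversely, let $\pi$ be a $b$-separated ordering. A position $y$ has $b-1+\min\{y,n-1-y,b-1\}$ other positions at distance less than $b$, and these hold non-neighbors of the vertex at $y$. For $x<b$, the vertex $F_x$ has exactly $b-1+x$ non-neighbors other than itself, namely the other $F_y$ with $y<x+b$. So $F_0$ is at an extreme position, and after a reflection we may assume that $\pi(F_0)=0$. Its non-neighbors $F_1,\ldots,F_{b-1}$ then fill the positions $1,\ldots,b-1$. The same count gives $\pi(F_x)\le x$, and hence $\pi(F_x)=x$, for all $x<b$. Symmetrically, $\pi(F_x)=x$ for all $x\ge n-b$.

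For even $x<b$, the vertices $F_x,F_{x+b},\ldots,F_{x+(k-1)b}$ form a clique. Apply Lemma \ref{l:key} with segments of length $b$. The clique has one vertex in each of the $k$ segments, and its offsets do not decrease from left to right. The first and last offsets equal $x$, so all of them do. Therefore the frame vertices with even indices fill the even positions, and $\pi$ induces an automorphism of the subgraph they span.

By induction, this automorphism is the identity. Let $x\ge b$ be even, and suppose that all smaller even indices are fixed. Then $F_{x-b+2}$ is fixed, so its non-neighbors in the subgraph are permuted. Among them only $F_x$ has index at least $x$, so it is fixed too.

Each vertex $v$ outside the frame thus has an odd position $2c(v)+1$, and $|c(u)-c(v)|\ge q$ on the edges of $G_0$. Suppose $c(v)\notin L(v)$. By $(*)$, the position $c(v)$ lies in a run $\{x-q,\ldots,x+q-1\}\subseteq\{0,\ldots,kq-1\}$ that avoids $L(v)$. Then $F_{2x}$ is adjacent to $v$ but lies at distance less than $b$ from it, a contradiction. So $c$ is a list solution, and Lemmas \ref{l:sound} and \ref{l:routing} finish the proof.
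\end{proof}

\section{Time and space analysis}\label{s:analysis}

\subsection{Upper bounds}

\begin{lemma}\label{l:time}
For $p\le n$, the algorithm of Section \ref{s:alg} decides whether a $(p,q)$-coloring exists in time $2^{O(n)}\mu^n$ and polynomial space.
\end{lemma}

\begin{proof}
Only the current choice is stored at each level of the recursion, so the space is polynomial. If $p/q<\lambda$, then $\lceil p/q\rceil\le\mu+1\le2\mu$, and the bound follows from Lemma \ref{l:basic}.

Otherwise $\lambda\le\mu+1\le 2\mu$, and Step \ref{st:cut} creates at most $2^nq^{n/\lambda}\le4^n$ linear tasks. Let $t(m)$ be the worst-case time for a linear task with $m$ vertices, where $t(0)=1$. A split has polynomially many choices of $a$ and $b$, and at most $4^m$ choices of the partition. Given these, it has at most $(2q)^{2m/\lambda}\le4^m$ choices of $c$ and at most $\lambda^{|M|}$ choices of $s$. So for some polynomial $P=P(n)\ge1$,
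$$t(m)\le P\cdot16^m\cdot\max\ \lambda^{|M|}\bigl(1+t(|A|)+t(|B|)\bigr),$$
where the maximum is over the allowed partitions.

We claim that $t(m)\le(3P)^{\log(2m)}(256\lambda)^m$ for $m\ge1$. Since $|A|\le m/2$, induction gives $t(|A|)\le(3P)^{\log m}16^m\lambda^{|A|}$, and likewise for $B$. Substituting these bounds proves the claim. The factor $(3P)^{\log(2n)}$ is $2^{o(n)}$, so the lemma follows.
\end{proof}

\begin{theorem}\label{t:upper}
The circular chromatic number can be computed in time $2^{O(n)}(\log n)^n$ and polynomial space. {\sc Antibandwidth} can be solved in the same time and $2^{O(n)}$ space.
\end{theorem}

\begin{proof}
For $\chi_c$, apply Lemma \ref{l:time} to all pairs with $2q\le p\le n$. Each has $\mu\le\log n$. For {\sc Antibandwidth}, use the algorithm of Section \ref{s:anti}. If $q>n/\log n$, there are at most $\lceil\log n\rceil^n$ segment assignments, and Lemma \ref{l:states} requires a search over $2^n$ states for each. Otherwise the dynamic program has at most $2^nn^q\le4^n$ states.
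\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{l:size}
We have $R|Z|\le24\nu/\ell+14R^2T$, $\ R\le k\le55R$, and $\max\{k,\log(2T)\}\le3^{10\ell}$.
\end{lemma}

\begin{proof}
We have $|Z|\le2RWT\le2R(3\Lambda/\ell+T)$. Substituting $\Lambda$ and using $R\le T$ gives the first bound. The second follows from $8R\le d^4\le18R$. The third follows from $d^4=3^{8\ell}$, which gives $k=3^{8\ell+1}+4$ and $\log(2T)=1+2\ell R\log3\le1+\ell\cdot3^{8\ell}$.
\end{proof}

The next statement needs no complexity assumption.

\begin{theorem}\label{t:reduction}
{\sc 3-Coloring} on graphs with $\nu$ vertices and maximum degree $4$ reduces in polynomial time to deciding whether $\chi_c(G)\le p/q$, and also to {\sc Antibandwidth}, on graphs with $O(\nu/\log\log\nu)$ vertices.
\end{theorem}

\begin{proof}
We may assume that $\nu$ is large. Take the largest $\ell$ with $3^{10\ell}\le\frac12\log\nu$, so that $\ell=\Theta(\log\log\nu)$. Lemma \ref{l:size} gives $T\le\sqrt\nu$ and $R\le k\le\log\nu$, and hence $R|Z|=O(\nu/\ell)$. Build $G_1$ with $q=T$ and $p=kq+1$. By (\ref{e:size}) it has at most $16R|Z|+p=O(\nu/\ell)$ vertices. The graph $G_2$ has $4k|Z|=O(\nu/\ell)$ vertices. Both can be built in polynomial time, and Lemmas \ref{l:circle} and \ref{l:line} give the equivalences.
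\end{proof}

ETH implies that, for some $\varepsilon>0$, {\sc 3-Coloring} on graphs with $\nu$ vertices and maximum degree $4$ cannot be solved in time $O^*(2^{\varepsilon\nu})$; see \cite[Section 2]{embedding}. We conclude that the bounds of Lemma \ref{l:time} and Theorem \ref{t:upper} are tight up to a constant factor in the exponent.

\begin{theorem}\label{t:lower}
Assuming ETH, there is a constant $\delta>0$ such that the following hold.
\begin{enumerate}
\item Neither the circular chromatic number nor {\sc Antibandwidth} has an algorithm running in time $O((\log n)^{\delta n})$.
\item For all fixed coprime $p$ and $q$ with $\mu\ge3^{10}$, no algorithm decides the existence of a $(p,q)$-coloring in time $O(\mu^{\delta n})$.
\end{enumerate}
\end{theorem}

\begin{proof}
On the instances of Theorem \ref{t:reduction} we have $(\log n)^{\delta n}=2^{O(\delta\nu)}$. This proves the first point for small enough $\delta$.

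For the second, put $\ell=\lfloor(\log_3\mu)/10\rfloor\ge1$. Then $3^{10\ell}\le\mu\le2^{32\ell}$. Lemma \ref{l:size} gives $p\ge kq$ and $q\ge T$, so $G_1$ can be built for these $p$ and $q$. By (\ref{e:size}) and Lemma \ref{l:size} it has $n\le384\nu/\ell+C$ vertices, where $C$ depends only on $p$ and $q$. Therefore $\mu^{\delta n}=O(2^{12288\,\delta\nu})$, and any $\delta\le\varepsilon/12288$ works.
\end{proof}

\begin{corollary}
Assume ETH, and let $\mathcal H$ be a class of circular cliques $K_{p/q}$ with $p$ and $q$ coprime. Homomorphisms to graphs in $\mathcal H$ can be decided in time $2^{O(n+p)}$ iff $\min\{p/q,q\}$ is bounded on $\mathcal H$.
\end{corollary}

\begin{proof}
If the minimum is bounded, use the better of the $O^*(\lceil p/q\rceil^n)$ enumeration in Step \ref{st:few} and the $O^*((2q)^n)$ algorithm of \cite{rzazewski}. Otherwise $\mu$ is unbounded on $\mathcal H$. An algorithm running in time $O(\gamma^{n+p})$ then contradicts Theorem \ref{t:lower} for any member of $\mathcal H$ with $\mu\ge3^{10}$ and $\mu^\delta\ge\gamma$.
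\end{proof}

\end{document}
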